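# Existence of hairy black holes and of Coleman–De Luccia bubbles for vacua violating positivity of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Einstein's equations coupled to any number of scalar fields, in spacetime dimension at least four, and for a linearly stable Minkowski or anti-de Sitter vacuum of a coercive potential $V$, the following alternative is established. Either $V$ admits a Lipschitz superpotential, spherical initial data have nonnegative mass, and there is neither a spherical hairy black hole nor a Coleman–De Luccia bubble. Or the mass is unbounded from below, a bubble exists, and hairy black holes exist with every horizon radius. This proves a conjecture of Hertog, together with its converse. An anti-de Sitter vacuum need not be a local minimum point of $V$, and may saturate the Breitenlohner–Freedman bound. For one field and a Minkowski vacuum, static hair is excluded without any symmetry assumption.

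## 1 Introduction

### 1.1 System

Let $n\ge3$ and $d\ge1$ be integers, and let $V:\mathbb R^d\to\mathbb R$ be of class $\mathcal C^3$. The unknowns are a Lorentzian or Riemannian metric $g$ in dimension $n+1$ and a map $\phi$ with values in $\mathbb R^d$. In suitable units, the Einstein–scalar system reads
$$
\mathrm{Ric}=(n-1)\,d\phi\cdot d\phi+2V(\phi)\,g,\qquad \Delta_g\phi=\nabla V(\phi).\tag{1.1}
$$
The vacuum is placed at the origin of $\mathbb R^d$. Denoting by $\mu_1$ the least eigenvalue of $D^2V(0)$, let us assume that, for some $w_0\ge0$,
$$
\nabla V(0)=0,\qquad 2V(0)=-nw_0^2,\qquad \mu_1\ge-\tfrac14n^2w_0^2\quad(\mu_1>0\text{ if }w_0=0),\tag{H$_{\rm vac}$}
$$
and that
$$
\liminf_{|u|\to+\infty}V(u)>V(0).\tag{H$_{\rm coerc}$}
$$
The vacuum is Minkowski space if $w_0=0$, and anti-de Sitter space otherwise. Throughout, $u^2$ stands for $|u|^2$, the letters $C$ and $\kappa$ denote large and small positive constants, and
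$$
U(u,w)=nw^2+2V(u).
$$

### 1.2 Black holes/bubbles

Two classes of metrics will be considered, with $N$, $r$ and $\phi$ depending on $\rho$ only. Let us write $p=r'/r$ and $q=N'/N$.

- For *black holes*, $g=-N^2dt^2+d\rho^2+r^2g_{\mathbb S^{n-1}}$. Let $K=q+(n-1)p$ and $j=n-2$.
- For *bubbles*, $g=d\rho^2+r^2g_{\mathbb S^n}$. Let $K=np$ and $j=n$.

In both cases system (1.1) yields
$$
\phi''=-K\phi'+\nabla V(\phi),\tag{1.2}
$$
$$
2p'+np^2=(n-2)r^{-2}-\phi'^2-2V(\phi),\tag{1.3}
$$
$$
2pK-np^2=jr^{-2}+\phi'^2-2V(\phi).\tag{1.4}
$$
Where $p\neq0$, these three equations are equivalent to (1.1), and they imply
$$
(\phi'^2-2V)'=-2K\phi'^2,\qquad K'\le-K^2/n-2V,\tag{1.5}
$$
and, for black holes,
$$
q'=-Kq-2V,\qquad r''=r(pq-\phi'^2).\tag{1.6}
$$

**Definition 1.1 (hairy black hole, bubble).** Consider a solution of class $\mathcal C^2$ on $[0,+\infty)$, with $r$ (and $N$) positive on $(0,+\infty)$, with $\phi'(0)=0$, and with $\phi$ *nonconstant*. It is called:

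- a *hairy black hole of horizon radius $r_0>0$* if it belongs to the first class and $r(0)=r_0$, $r'(0)=0$, $N(0)=0$, $N'(0)>0$;
- a *(Coleman–De Luccia) bubble* if it belongs to the second class and $r(0)=0$, $r'(0)=1$.

### 1.3 Linearization at the vacuum

Equation (1.2) is the profile equation of a front for the gradient system $u_t=-\nabla V(u)+u_{xx}$, with a variable speed $K$. In the vacuum, $K$ tends to $nw_0$ at infinity. The inequality on $\mu_1$ in (H$_{\rm vac}$) is the Breitenlohner–Freedman bound [6]. It says that $nw_0$ is at least the linear spreading speed of the critical point $0$.

**Definition 1.2 (steep solution).** A hairy black hole or a bubble is *steep* if $r'>0$ for large $\rho$ and, as $\rho\to+\infty$,
$$
r\to+\infty\quad\text{and}\quad|\phi|+|\phi'|=O(r^{-n/2}).
$$

For $w_0>0$ this is the usual Dirichlet condition at conformal infinity.

### 1.4 Mass and superpotentials

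Equation (1.3) is the constraint for time-symmetric initial data. It implies
$$
\bigl(r^{n-2}(1-r'^2)\bigr)'=r^np\,\bigl(\phi'^2+2V(\phi)\bigr).\tag{1.7}
$$

**Definition 1.3 (spherical data, mass).** *Spherical data* are pairs $(r,\phi)$ on $[0,+\infty)$ such that $\phi$ is Lipschitz with compact support, and $r$ is a solution of (1.3), positive on $(0,+\infty)$, with $r(0)=0$, $r'(0)=1$ and $r\to+\infty$. Their *mass* is the constant value of $r^{n-2}(1-r'^2+w_0^2r^2)$ beyond the support of $\phi$.

**Definition 1.4 (superpotential).** A *superpotential* is a locally Lipschitz function $W:\mathbb R^d\to[w_0,+\infty)$ such that $W(0)=w_0$ and
$$
|\nabla W|^2\le nW^2+2V\quad\text{almost everywhere.}
$$

Since the right-hand side is continuous, $|W(\phi)'|\le U(\phi,W(\phi))^{1/2}|\phi'|$ almost everywhere along every Lipschitz curve.

### 1.5 Main results

**Theorem 1.** *Under hypotheses* (H$_{\rm vac}$) *and* (H$_{\rm coerc}$), *exactly one of the following two situations occurs.*

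- *(A) There is a superpotential, all spherical data have nonnegative mass, and there is no steep hairy black hole and no steep bubble.*
- *(B) There is no superpotential, the mass of spherical data is unbounded from below, there is a steep bubble, and for every $r_0>0$ there is a steep hairy black hole of horizon radius $r_0$.*

Hair with a slower decay is treated in Proposition 2.3.

The second result makes no symmetry assumption. Let us call *static solution with a Euclidean end* a solution $(-N^2dt^2+h,\phi)$ of (1.1), of class $\mathcal C^3$, over a connected manifold $(\Sigma,h)$ with compact (possibly empty) boundary, such that:

- $N>0$ in the interior of $\Sigma$;
- outside a compact set, $(\Sigma,h)$ is the exterior of a ball of $\mathbb R^n$ with a metric uniformly equivalent to the Euclidean one, and $N\to1$, $\phi\to0$, $|\nabla\phi|\to0$ at infinity;
- each boundary component is a nondegenerate horizon. That is, for a suitable period of $t$ (depending on the component), $(N^2dt^2+h,\phi)$ extends across it as a $\mathcal C^3$ Riemannian solution.

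**Theorem 2.** *Assume that $d=1$ and $w_0=0$, and that situation (A) occurs (for instance, that $V\ge0$). Then $\phi\equiv0$ for every static solution with a Euclidean end.*

### 1.6 Principle of the proof and bibliographical comments

Bekenstein [3] excluded static scalar hair for convex potentials. For general nonnegative potentials, the theorems of Heusler [16], Sudarsky [21] and Bekenstein [4] require spherical symmetry; see the review [12]. Hair was found numerically for some sign-changing potentials [19].

On the basis of numerical evidence for one field and $n=3$, Hertog [13] conjectured that spherical hair is absent whenever the positive energy theorem holds. His computations also suggest that hair appears as soon as that theorem fails. Theorem 1 proves both statements, for all $n$ and $d$. Proposition 2.3 extends the first one to the other boundary conditions that preserve the anti-de Sitter symmetries. Theorem 2 removes spherical symmetry from [4, 16, 21] for a massive field, and replaces $V\ge0$ with the optimal hypothesis.

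Boucher [5] and Townsend [22] showed that a smooth superpotential implies positivity of energy. For one field, the converse and its relation to the bubbles of [8] have been discussed at a formal or numerical level [10, 14]. The large bubbles of negative mass used in Section 2 come from [14]. For several fields, bubbles were constructed by Brezis and Lieb [7] in the absence of gravity. To the best of my knowledge, no general existence theorem was available with gravity, for bubbles or for black holes. Shooting on a single parameter does not apply when $d\ge2$.

The existence proof takes the quantity $w$ defined by $nw^2=\phi'^2-2V$ as the independent variable, and minimizes a cost over curves joining $(0,w_0)$ to the set $\{U=0\}$. For bubbles this is Espinosa's tunnelling potential formulation [9, 11]. For black holes, a similar formulation is introduced in Section 3.2, in which the cost measures the mass. However, when $\mu_1<0$, the set $\{U=0\}$ accumulates at $(0,w_0)$ and minimizing sequences collapse onto the vacuum.

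This is overcome by the idea of Oliver-Bonafoux and Risler [20], who used it to construct pulled or pushed fronts. The critical point is turned into a nondegenerate minimum point by a perturbation that is small in $\mathcal C^1$ and large in $\mathcal C^2$. The perturbed problem is solved, and the perturbation is then removed. As in [20], the large Hessian sends the approximate profiles into an invariant region, which prevents both their collapse and a slow decay of their limit.

The proof of Theorem 2 is a gradient comparison in the spirit of Modica [18], Kröger [17] and Bakry and Qian [2]. I have not been able to extend it to $d\ge2$ or to $w_0>0$.

## 2 Preliminaries: sign of the mass and absence of hair

Let us call *timelike path* a piecewise $\mathcal C^1$ map $(\gamma,h):[0,\ell]\to\mathbb R^d\times\mathbb R$, with $\ell\ge0$, such that
$$
\gamma(0)=0,\qquad h(0)>w_0,\qquad|\gamma'|=1,\qquad h'>U_+(\gamma,h)^{1/2},
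$$
one-sided derivatives included. Here $U_+=\max(U,0)$. The two situations of Theorem 1 are distinguished by the following hypothesis:
$$
\text{some timelike path ends at a point where }U<0.\tag{H$_{\rm neg}$}
$$

**Proposition 2.1 (sign of the mass).**

1. *If* (H$_{\rm neg}$) *fails, there is a superpotential.*
2. *If there is a superpotential, all spherical data have nonnegative mass.*
3. *If* (H$_{\rm neg}$) *holds, the mass is unbounded from below.*

*Proof.* 1. Let $W(u)$ be the infimum of $h(\ell)$ over timelike paths with $\gamma(\ell)=u$. A timelike path can be prolonged along any segment by solving $h'=U_+^{1/2}+\delta$ with $\delta>0$, and this equation does not blow up. Therefore $W$ is locally bounded, $W\ge w_0=W(0)$, and, locally uniformly,
$$
W(\tilde u)\le W(u)+\bigl(U_+(u,W(u))^{1/2}+o(1)\bigr)|\tilde u-u|\quad\text{as }|\tilde u-u|\to0.
$$
Since (H$_{\rm neg}$) fails, $U(u,W(u))\ge0$ for every $u$. Thus $W$ is a superpotential.

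2. Let $M=r^{n-2}(1-r'^2+r^2W(\phi)^2)$. By (1.7),
$$
M'\ge r^n\bigl(p-W(\phi)\bigr)\bigl(\phi'^2+U(\phi,W(\phi))\bigr).
$$
Since $M(0)=0$, a negative mass would provide some $\rho_1$ with $M(\rho_1)=0$ and $M<0$ on $(\rho_1,+\infty)$. On this interval $|p|>W(\phi)$, and $p>0$ because $r\to+\infty$. Hence $M$ is nondecreasing there, a contradiction.

3. Let $(\gamma,h)$ be given by (H$_{\rm neg}$), and define $p_1>h(\ell)$ by $np_1^2=-2V(\gamma(\ell))$. For $\rho\le L$, take $\phi=\gamma(\ell)$, so that $r=\sinh(p_1\rho)/p_1$ and $p>p_1$. Next take $\phi=\gamma(\sigma)$, where $\sigma(L)=\ell$ and $\sigma'=-h'(\sigma)$, until $\sigma$ reaches $0$. Afterwards take $\phi=0$.

During the transition $\phi'^2>U(\phi,h(\sigma))$, so the function $H=h(\sigma)$ satisfies
$$
2H'+nH^2=-2\phi'^2+nH^2<-\phi'^2-2V(\phi).
$$
By comparison with (1.3), $p$ remains finite and larger than $H$. At the end of the transition, $r\ge r(L)$ and the mass is at most $r^{n-2}-(h(0)^2-w_0^2)r^n$. This tends to $-\infty$ as $L\to+\infty$. ∎

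**Proposition 2.2 (absence of hair and of bubbles).** *If there is a superpotential $W$, there is no steep hairy black hole and no steep bubble.*

*Proof.* Suppose that such a solution exists. By (1.4), $K>0$ for large $\rho$. On the maximal interval $(\rho_1,+\infty)$ where $K>0$, the function $\phi'^2-2V$ decreases to $nw_0^2$, by (1.5). It decreases strictly, since $\phi$ is constant on no interval. If $\rho_1$ were positive, (1.4) would give $pK>0$ at $\rho_1$. Hence $\rho_1=0$, and $p>0$ on $(0,+\infty)$.

Define $w>w_0$ by $nw^2=\phi'^2-2V$. Equations (1.4) and (1.5) give
$$
K\ge\bigl(n^2w^2+njr^{-2}\bigr)^{1/2}>nw,\qquad w'=-\frac{K}{nw}\,\phi'^2.\tag{2.1}
$$
Let $D=W(\phi)-w$, $S=U(\phi,W(\phi))^{1/2}$ and $s=|\phi'|$. Then $S^2-s^2=n(W+w)D$, and in particular $D(0)\ge0$. By (2.1),
$$
D'\ge s^2-Ss=\tfrac12(S-s)^2-\tfrac n2(W+w)D,
$$
with strict inequality where $s\neq0$. Let $E=\exp\int_0^\rho\frac n2(W+w)$. It follows that $ED$ is nondecreasing and eventually positive, and that
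$$
(ED)'\ge\tfrac12E\,(S-s)^2.\tag{2.2}
$$

Near the origin, $|\nabla W|\le C(W-w_0+u^2)^{1/2}$, so that $W(u)-w_0=O(u^2)$. Moreover (1.7) gives $r'^2=1+w_0^2r^2+O(r^{2-n}\ln r)$.

If $w_0=0$, then $r'\to1$ and $W+w=O(r^{-n/2})$. Thus $E$ is bounded and $D\to0$, a contradiction.

If $w_0>0$, then $r$ is comparable to $e^{w_0\rho}$, and both $W-w_0$ and $w-w_0$ are $O(r^{-n})$. Thus $E$ is comparable to $r^n$, and $ED$ is bounded. On the other hand, $D\ge\kappa r^{-n}$ and $S+s\le Cr^{-n/2}$ for large $\rho$, so that $S-s\ge\kappa r^{-n/2}$. By (2.2), $ED$ is unbounded, a contradiction. ∎

When $w_0>0$, slower tails may be allowed as long as they are normalizable, in the sense of (2.3) below. Translations in $\rho$ act as dilations at infinity. A boundary condition that preserves the anti-de Sitter symmetries is therefore insensitive to a translation of the profile $\phi$. For such boundary conditions, the conserved mass [1, 15] is, up to a positive factor, the limit at infinity of
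$$
m=r^{n-2}\Bigl(1-r'^2+\frac{r^2}{n}\bigl(\phi'^2-2V(\phi)\bigr)\Bigr).
$$
The next statement, which is not used later, shows that hair again forces this mass to be unbounded from below.

**Proposition 2.3 (slower tails).** *Let $w_0>0$. Consider a hairy black hole such that $r'>0$ for large $\rho$, $(\phi,\phi')\to(0,0)$, and*
$$
\int_0^{+\infty}e^{(n-2)w_0\rho}\phi'^2\,d\rho<+\infty.\tag{2.3}
$$
*For $L>0$, solve (1.3) with $r(0)=0$ and $r'(0)=1$ for the profile $\rho\mapsto\phi((\rho-L)_+)$. Then the solution is global, and $\limsup_{\rho\to+\infty}m$ tends to $-\infty$ as $L\to+\infty$.*

*Proof.* Let $K$ and $w$ refer to the black hole; (2.1) holds as above. Let $r$, $p$ and $m$ refer to the new data, translated so that the junction is at $\rho=0$, and let $R=r(0)$. Then $m(0)=0$ and $p(0)>w(0)$.

By (1.3) and (2.1), $2(p-w)'+n(p^2-w^2)>0$, so that $p>w>w_0$ throughout. By (1.3) again,
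$$
(p-w_0)'\le-nw_0(p-w_0)+C(r^{-2}+\phi^2),
$$
and $\phi$ decays exponentially by (2.3). Hence the solution is global, and $Re^{w_0\rho}\le r\le CRe^{w_0\rho}$ uniformly for $R\ge1$. Finally, (1.7) and (2.1) give $m'=2r^n\phi'^2(p-K/n)$, that is,
$$
m'+\frac{2\phi'^2}{p+w}\,m=\frac{2r^{n-2}\phi'^2}{p+w}-2r^n\phi'^2\Bigl(\frac Kn-w\Bigr).
$$
The integrating factor is bounded uniformly in $R$. By (2.3) and (2.1), $\limsup m\le CR^{n-2}-\kappa R^n$. ∎

In view of Propositions 2.1 and 2.2, it remains to construct the solutions of situation (B) under hypothesis (H$_{\rm neg}$).

## 3 Proof of Theorem 1

Hypothesis (H$_{\rm neg}$) is assumed throughout this section. Black holes and bubbles are treated together. Let $b_0=r_0$ in the first case and $b_0=1$ in the second.

### 3.1 Perturbation of the potential near the vacuum

Let $\chi:[0,+\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. For small $\varepsilon>0$, let
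$$
V_\varepsilon(u)=V(u)+\tfrac12n^2w_0^2\,u^2\chi(|u|/\varepsilon),\qquad U_\varepsilon(u,w)=nw^2+2V_\varepsilon(u).
$$
Then $V_\varepsilon\ge V$, and $V_\varepsilon-V\to0$ in $\mathcal C^1$. If $w_0=0$, then $V_\varepsilon=V$. By (H$_{\rm vac}$), there is $\lambda>nw_0/2$ such that
$$
2\bigl(V_\varepsilon(u)-V(0)\bigr)\ge\lambda^2u^2\tag{3.1}
$$
in a neighbourhood of the origin, which depends on $\varepsilon$.

### 3.2 Cost function

For $w>0$ and $m>0$, let us introduce the following functions of $r$.

- For black holes, $f=1+w^2r^2-mr^{2-n}$, $A=r^{n-1}\sqrt f$ and $B=wr^n$. They are considered for $r\ge b(w,m)$, where $b(w,m)$ is the positive zero of $f$.
- For bubbles, $f=1+w^2r^2$, $A=r^n$ and $B=nw\int_0^rs^nf(s)^{-1/2}ds$. They are considered for $r\ge0$, and we set $b(w,m)=m$.

Let $k=\sqrt f\,\partial_rA/A$ and, for $v\ge0$,
$$
F(w,m,v)=2\sup_r\,(vA-B).
$$

**Lemma 3.1 (properties of the cost function).**

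1. *For $0<v<1$, the supremum is attained at a single point $r(w,m,v)$, given by $k=nw/v$. This point depends smoothly on its arguments, and increases from the left end of the range of $r$ to $+\infty$ as $v$ goes from $0$ to $1$. Moreover $\partial_vF=2A$, so that $F$ is increasing and strictly convex in $v$ on $[0,1)$, with $\partial_vF=0$ at $v=0$.*
2. *$F=+\infty$ for $v\ge1$, and $F\to+\infty$ as $v\to1$, locally uniformly in $(w,m)$.*
3. *For $v<1$, $|\partial_mF|\le n/w$. In addition, $|\partial_mF|\le C(1+|F|)$ when $w$ is bounded and $m$ lies in a compact subset of $(0,+\infty)$.*
4. *If $-dm/dw=F(w,m,v)$, then $b=b(w,m(w))$ satisfies*
$$
-\frac{db}{dw}=G(w,m,v):=\partial_mb\,\bigl(F(w,m,v)-F(w,m,0)\bigr)\ge0.
$$

*Proof.* In both cases $\partial_rB=(nw/k)\,\partial_rA$. The function $k$ is the coefficient $K$ of the solution with $\phi$ constant, $2V=-nw^2$ and $r'=\sqrt f$ (and $N=\sqrt f$). By (1.4) and (1.5), $k>nw$ and $\partial_rk<0$. Its limits at the two ends are $+\infty$ and $nw$. This proves 1. Assertion 2 holds because $A-B\to+\infty$ as $r\to+\infty$, for $n\ge3$.

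Assertions 3 and 4 are trivial for bubbles. For black holes,
$$
\partial_mF=-\frac{vr}{\sqrt f}=-\frac{2nwr}{\partial_rf+2(n-1)f/r},\qquad F=|\partial_mF|\Bigl(\frac2nr^{n-2}-m\Bigr),\tag{3.2}
$$
where the second expression of $\partial_mF$ remains valid at $v=0$. Since $\partial_rf\ge2w^2r$, the first bound in 3 follows. If $r^{n-2}\ge nm$, then $|\partial_mF|\le F/m$. Otherwise $r$ is bounded, and $\partial_rf\ge(n-2)mr^{1-n}$ gives $|\partial_mF|\le C$. Finally, 4 follows from $m=b^{n-2}+w^2b^n$ and $F(w,m,0)=-2wb^n$. ∎

**Definition 3.2 (admissible curve, cost).** An *admissible curve* is a locally Lipschitz map $\phi:(w_0,w_1)\to\mathbb R^d$ with the following properties:

- $\phi(w)\to0$ as $w\to w_0$;
- $U_\varepsilon(\phi(w),w)$ is positive, and its lower limit as $w\to w_1$ is $0$;
- the *speed* $v=U_\varepsilon^{1/2}\,|d\phi/dw|$ is less than $1$ almost everywhere;
- the equation $-dm/dw=F(w,m,v)$ has a locally absolutely continuous solution on $(w_0,w_1]$ with $b=b_0$ at $w_1$.

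Its *cost* is the limit, in $[b_0,+\infty]$, of the monotone function $b$ as $w\to w_0$.

Along a curve of finite cost, $m$ stays in a compact subset of $(0,+\infty)$ and $F$ is integrable. By Lemma 3.1(3) and Gronwall's lemma:

(M) *If such a curve is modified on $\{w\ge\bar w\}$ only, in such a way that $m(\bar w)$ strictly decreases, then its cost strictly decreases.*

### 3.3 Minimizing curves for the perturbed potentials

**Proposition 3.3 (existence of a minimizer).** *For small $\varepsilon$, there is an admissible curve of least cost. This cost, the endpoint $w_1$ and $\sup|\phi|$ are bounded independently of $\varepsilon$.*

*Proof.* For small $\varepsilon$, the path given by (H$_{\rm neg}$) is timelike for $V_\varepsilon$, and $U_\varepsilon<0$ at its end. Parametrize it by $w=h$, stop it at the first zero of $U_\varepsilon$, and extend it by $\phi=0$ on $(w_0,h(0)]$. This gives an admissible curve whose speed is bounded away from $1$, uniformly in $\varepsilon$. Its cost is therefore uniformly bounded.

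Every admissible curve satisfies $nw_1^2\le-2\inf V$. By (H$_{\rm coerc}$), $U_\varepsilon\ge\kappa$ outside a fixed ball, so that $v\le1$ bounds $\phi$ uniformly. As long as (3.1) applies, $\lambda|\phi|\,|d\phi/dw|\le1$. Hence, on an interval $(w_0,w_0+\eta]$ with $\eta>0$ depending only on $\varepsilon$,
$$
w-w_0\ge\tfrac12\lambda\phi^2\quad\text{and}\quad U_\varepsilon\ge n(w^2-w_0^2).\tag{3.3}
$$

Consider a minimizing sequence $(\phi_i,m_i,v_i)$. For each small $\delta>0$, the curves are uniformly Lipschitz from $w_0+\eta$ up to the first point where $U_\varepsilon=\delta$. A diagonal extraction as $\delta\to0$ provides a locally uniform limit $\phi$, on an interval $(w_0,w_1)$, with the first two properties of Definition 3.2.

By Helly's theorem applied to $b(w,m_i)$, we may assume that $m_i\to\bar m$ pointwise, with $b(w,\bar m)$ between $b_0$ and the infimum of the cost. We may also assume that $v_i$ converges weakly. Its limit is at least the speed $v$ of $\phi$. Now $F$ is Lipschitz in $m$, and it is convex, nondecreasing and lower semicontinuous in $v$. Thus
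$$
\bar m(w)-\bar m(\tilde w)\ge\int_w^{\tilde w}F(\cdot,\bar m,v)\quad\text{for }w_0<w<\tilde w<w_1.
$$
Consequently $v<1$ almost everywhere, and $F(\cdot,\bar m,v)$ is integrable up to $w_1$. The solution $m$ required in Definition 3.2 therefore exists, and $m\le\bar m$ by Gronwall's lemma. So $\phi$ is a minimizer. ∎

### 3.4 Black holes and bubbles for the perturbed potentials

In this subsection $\varepsilon$ is fixed, and (1.2)–(1.6) refer to the potential $V_\varepsilon$.

#### 3.4.1 Equations satisfied by the minimizer

With the time $\tau=-w$, the minimizer is a trajectory of the control system
$$
\dot\phi=U_\varepsilon^{-1/2}\xi,\qquad\dot m=F(w,m,|\xi|),\qquad|\xi|<1.
$$
Let $J$ be a compact subinterval of $(w_0,w_1)$, large enough for $\phi$ to be nonconstant on $J$. By (M), on $J$ the trajectory minimizes the final value of $m$, given the initial state and the final value of $\phi$.

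Near this trajectory the right-hand side is continuous, and it is $\mathcal C^1$ and Lipschitz in the state, with a Lipschitz constant independent of $\xi$. Under these conditions Pontryagin's principle holds without compactness of the control set [23, Theorem 6.2.1]. It provides an absolutely continuous pair $(P,\beta)\neq(0,0)$, with $\beta\ge0$, such that
$$
\dot P=(P\cdot\xi)\,U_\varepsilon^{-3/2}\nabla V_\varepsilon(\phi),\qquad\dot\beta=-\beta\,\partial_mF,
$$
and such that, almost everywhere, $\xi$ maximizes $2U_\varepsilon^{-1/2}P\cdot\xi-\beta F(w,m,|\xi|)$.

Each of $P$ and $\beta$ solves a linear homogeneous equation, so it vanishes either identically or nowhere. A nonzero linear form has no maximum on the open unit ball, hence $\beta>0$. If $P$ vanished, then $\xi$ would vanish and $\phi$ would be constant. Therefore
$$
\xi=v\,\frac P{|P|},\qquad|P|=\beta A\,U_\varepsilon^{1/2},\qquad0<v<1,
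$$
where $A$ is evaluated at $r=r(w,m,v)$. The control is thus a regular function of $(w,\phi,m,P,\beta)$, and the trajectory is a classical solution.

Define $\rho$ by $d\rho=v\,d\tau/U_\varepsilon$, and let a prime denote $d/d\rho$. Then
$$
\phi'^2-2V_\varepsilon=nw^2,\qquad w'=-\phi'^2/v,\qquad P=\beta A\phi',\qquad P'=\beta A\nabla V_\varepsilon(\phi).
$$
So (1.2) holds with $K=(\ln\beta A)'$. Differentiating the first of these identities gives $K=nw/v=k(r)$.

Let us show that $r'=\sqrt f$. For bubbles, $\beta$ is constant, and $K=k$ reads $nr'/r=n\sqrt f/r$. For black holes, $m'=2A\phi'^2+2Bw'$, so that
$$
\partial_wf\,w'+\partial_mf\,m'=-2r\sqrt f\,\phi'^2.\tag{3.4}
$$
Hence $(\ln A)'=(kr'-r\phi'^2)/\sqrt f$, whereas $(\ln\beta)'=r\phi'^2/\sqrt f$ by (3.2). Thus $K=kr'/\sqrt f$, which gives $r'=\sqrt f$ again. We set $N=\beta\sqrt f$, so that $K=q+(n-1)p$.

Since $r'=\sqrt f$ and $K=k$, equation (1.4) holds, exactly as for the solution with constant $\phi$. Identity (3.4) is also true for bubbles, and it gives $r''=\frac12\partial_rf-r\phi'^2$, which is (1.3).

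Letting $J$ increase, we obtain a solution of (1.2)–(1.4) on an interval $(\rho_-,\rho_+)$, along which $w$ decreases from $w_1$ to $w_0$. It satisfies (2.1) and
$$
0<r'\le(1+w^2r^2)^{1/2}.\tag{3.5}
$$

#### 3.4.2 Inner end

**Lemma 3.4 (transversality).** *The quantity $\rho_-$ is finite, and $K\to+\infty$ as $\rho\to\rho_-$.*

*Proof.* By (1.5), $K'\le-K^2/n+C$. So the conclusion holds unless $K$ is bounded near $\rho_-$. Suppose that it is bounded.

By (1.4), $p\ge\kappa$ near $\rho_-$, and by (2.1), $r\ge\kappa$ there. Hence $\rho_-$ is finite. Since $K-C\rho$ is monotone, $K$ has a limit at $\rho_-$, and by (2.1) the speed $v=nw/K$ tends to some $v_1\in(0,1)$. Moreover $(\phi,\phi')$ tends to some $(u_1,0)$. By uniqueness for (1.2), the quantity $a=2|\nabla V_\varepsilon(u_1)|$ is positive.

Near $u_1$, the image of $\phi$ is a $\mathcal C^1$ arc tangent to $\nabla V_\varepsilon(u_1)$. Parametrize it by the arclength $\sigma\ge0$ from $u_1$, and prolong it to $\sigma<0$ along its tangent line. On this arc,
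$$
U_\varepsilon=n(w^2-w_1^2)+a\sigma+o(\sigma).
$$
For small $\sigma_0>0$, let $w_1-\theta$ be the value of $w$ at which the minimizer passes through $\sigma=\sigma_0$. Since $|dw/d\sigma|=U_\varepsilon^{1/2}/v$, we have $\theta\sim\frac23\sqrt a\,\sigma_0^{3/2}/v_1$ as $\sigma_0\to0$.

For $w\ge w_1-\theta$, replace the minimizer by the curve that runs along the same arc at the constant speed $v_1/2$, until $U_\varepsilon$ vanishes. Along it, $w-w_1=O(\sigma_0^{3/2})$ and $U_\varepsilon=a\sigma+o(\sigma_0)$. It therefore ends at $\sigma=o(\sigma_0)$, after a $w$-interval of length $(2+o(1))\theta$.

Write $G(v)=G(w_1,m(w_1),v)$. At $w_1-\theta$, the value of $b-b_0$ is $(G(v_1)+o(1))\theta$ for the minimizer, and $(2G(v_1/2)+o(1))\theta$ for the new curve. Since $G$ is strictly convex and $G(0)=0$, the second value is smaller. By (M), this contradicts minimality. ∎

Let us translate $\rho$ so that $\rho_-=0$. As $\rho\to0$, the map $\phi$ converges because $\phi'$ is bounded, and then $\phi'^2=U_\varepsilon\to0$. Also $v\to0$, so that $r$ tends to the left end of its range. The next lemma therefore applies.

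**Lemma 3.5 (regularity at the inner end).** *Consider a solution of (1.2)–(1.4) for small $\rho>0$, with $p>0$, $\phi'^2-2V\ge0$, and $\phi'\to0$ as $\rho\to0$. Assume that $(r,r')\to(r_0,0)$ in the case of black holes, and that $r\to0$ in the case of bubbles. Then the solution is $\mathcal C^2$ up to $\rho=0$, and satisfies there the conditions of Definition 1.1.*

*Proof.* For black holes, (1.4) shows that $pq$ has a positive limit. Hence $q\to+\infty$, and (1.6) gives $q'=-q^2+O(1)$, so that $q=1/\rho+O(\rho)$. It follows that $N/\rho$ and $N'$ have the same positive limit, that $N''$ and $r''$ converge, and that $\rho K\to1$.

For bubbles, (1.3) and (1.4) give $r'\to1$, $r''\to0$ and $\rho K\to n$.

In both cases, integrating (1.2) shows that $\phi'/\rho$ converges, and then so does $\phi''$. ∎

#### 3.4.3 Outer end

As $\rho\to\rho_+$, $(\phi,\phi')\to(0,0)$, and $K$ is bounded by (1.5). Uniqueness for (1.2) gives $\rho_+=+\infty$. We have thus obtained a hairy black hole of horizon radius $r_0$, or a bubble, for the potential $V_\varepsilon$.

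Suppose that $w_0=0$, so that $V_\varepsilon=V$. For large $\rho$, $(\phi^2)''+K(\phi^2)'\ge\mu_1\phi^2$, with $K$ positive and bounded. Hence $\phi$ decays exponentially, and so do $\phi'$ and $w$. By (3.5), $r=O(\rho)$. Also $K'\le-K^2/n$ for large $\rho$, so that $K\to0$, and $r\to+\infty$ by (2.1). The solution is steep, and Theorem 1 is proved in this case.

### 3.5 Removal of the perturbation

From now on $w_0>0$.

#### 3.5.1 Invariant region

Let $W_-(u)=w_0+\frac14nw_0u^2-\Lambda|u|^3$. By (H$_{\rm vac}$), near the origin,
$$
U(u,W_-(u))-|\nabla W_-(u)|^2\ge(nw_0\Lambda-C)|u|^3-9\Lambda^2|u|^4,
$$
with $C$ independent of $\Lambda$. Let us fix $\Lambda$ large and then $\delta>0$ small, so that
$$
|\nabla W_-|^2\le U(u,W_-)\quad\text{and}\quad W_--w_0\ge\tfrac18nw_0u^2\qquad\text{for }|u|\le\delta.\tag{3.6}
$$
Let $w_2=w_0+\frac18nw_0\delta^2$. These quantities do not depend on $\varepsilon$.

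**Lemma 3.6 (admissible curves do not collapse).** *Every admissible curve satisfies $w_1>w_2$. In addition, $|\phi(w)|<\delta$ and $w>W_-(\phi(w))$ for $w_0<w\le w_2$.*

*Proof.* Since $\lambda>nw_0/2$, both inequalities hold near $w_0$ by (3.3). This is where the size of the Hessian of $V_\varepsilon$ is used. As long as they hold, (3.6) gives
$$
U_\varepsilon(\phi,w)\ge n\bigl(w^2-W_-(\phi)^2\bigr)+|\nabla W_-(\phi)|^2.
$$
Hence $|dW_-(\phi)/dw|\le v\le1$. So $w-W_-(\phi)$ is nondecreasing, and $U_\varepsilon$ cannot approach $0$. By (3.6), $|\phi|$ cannot reach $\delta$ while $w\le w_2$. ∎

#### 3.5.2 Compactness

Let us index by $\varepsilon$ the solutions of Section 3.4. By Proposition 3.3, $\phi_\varepsilon$, $w_\varepsilon$ and $\phi_\varepsilon'$ are uniformly bounded. From (1.5), (1.4), (2.1) and (1.2) we obtain, uniformly in $\varepsilon$,
$$
K_\varepsilon\le\frac n\rho+C,\qquad\frac{nw_0^2}{2K_\varepsilon}\le p_\varepsilon\le\frac{2K_\varepsilon}n,\qquad r_\varepsilon\ge\frac1{K_\varepsilon},\qquad|\phi_\varepsilon'|\le C\rho.\tag{3.7}
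$$
In particular $r_\varepsilon\ge\kappa e^{\kappa\rho}$ for $\rho\ge1$. For black holes, (1.4) and (1.6) also give $r_\varepsilon'\le C\rho$ on $[0,1]$.

By these bounds and (3.5), a subsequence converges, locally uniformly on $(0,+\infty)$, to a solution of (1.2)–(1.4) for the potential $V$. For black holes, $N$ is recovered from $N'/N=K-(n-1)p$. The limit satisfies (2.1), (3.5), (3.7) and the hypotheses of Lemma 3.5, so it is regular at $\rho=0$. Since $nw_\varepsilon(0)^2=-2V_\varepsilon(\phi_\varepsilon(0))$, Lemma 3.6 gives $w(0)\ge w_2$.

Let $w_3\in(w_0,w_2)$. The costs are uniformly bounded, hence so is $\int_{w_0}^{w_3}F\,dw$ along the minimizers. Thus $F\le C(w_3)$ at some point of $(w_0,w_3)$. By Lemma 3.1, $r_\varepsilon$ is bounded at this point, independently of $\varepsilon$, and therefore so is $\rho$. It follows that $w\le w_3$ for large $\rho$.

Since $w_3$ is arbitrary, $w\to w_0$ as $\rho\to+\infty$. As $w(0)\ge w_2$, the limit profile $\phi$ is nonconstant.

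#### 3.5.3 Steepness of the limit

Let $z=n(w^2-w_0^2)$, which tends to $0$. By Lemma 3.6, $|\phi|\le\delta$ and $w\ge W_-(\phi)$ for large $\rho$. Therefore
$$
\phi^2\le Cz\quad\text{and}\quad z\ge\tfrac12n^2w_0^2\phi^2-C|\phi|^3.
$$
Using (H$_{\rm vac}$) once more,
$$
Cz\ge\phi'^2=z+2\bigl(V(\phi)-V(0)\bigr)\ge\tfrac12z-Cz^{3/2}.
$$
Since $K\ge nw_0$, equation (1.5) gives $z'\le-nw_0z(1-C\sqrt z)$. Hence $z=O(e^{-nw_0\rho})$.

By (3.5), $p\le w+1/r$, and both $w-w_0$ and $1/r$ are integrable at infinity. Thus $\kappa e^{\kappa\rho}\le r\le Ce^{w_0\rho}$ for $\rho\ge1$, and $|\phi|+|\phi'|=O(r^{-n/2})$. The limit is steep, which completes the proof of Theorem 1. ∎

## 4 Proof of Theorem 2

Here $d=1$, $w_0=0$, and $W$ is a superpotential.

### 4.1 Comparison profiles

For $a>0$, consider the solution of
$$
\psi''=-np\psi'+V'(\psi),\qquad p'=r^{-2}-\psi'^2,\qquad r'=pr,
$$
with $(\psi,\psi',p,r)=(0,\sqrt n\,a,0,1/a)$ at $\rho=0$. It satisfies $\psi'^2-2V(\psi)=nw^2$, where $w=(p^2+r^{-2})^{1/2}$. For $\rho\ge0$,
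$$
-2p'=\psi'^2+2V+np^2+(n-2)r^{-2},\qquad2\,W(\psi)'\le\psi'^2+2V+nW(\psi)^2.
$$
By comparison, $-p\ge W(\psi)\ge0$. Consequently $r\le1/a$, and
$$
\psi'^2\ge U(\psi,W(\psi))+na^2\ge na^2.
$$
The same bound holds for $\rho\le0$, by reversing $\rho$. Moreover $|dw/d\psi|\le(nw^2+2V)^{1/2}$, so there is no blow-up while $\psi$ is bounded.

Thus $\psi$ is increasing and onto $\mathbb R$, and $\psi'=S_a(\psi)$ for a $\mathcal C^2$ function $S_a$ that depends continuously on $a$. By the above and Gronwall's lemma,
$$
S_a\ge\sqrt n\,a,\qquad S_a(u)^2\le2V(u)+C(a+u^2)^2\quad\text{for }|u|\le1.\tag{4.1}
$$
Differentiating $SS'+npS=V'$ shows that $S=S_a$ satisfies
$$
S^2(SS')'+V'SS'=(SS')^2+\tfrac1n(V'-SS')^2+\bigl(V''+(n-1)S^2+2V\bigr)S^2.\tag{4.2}
$$

### 4.2 Gradient bound

Consider a static solution with a Euclidean end, and let $s=|\nabla\phi|$. We work with the metric $N^2dt^2+h$. It also solves (1.1), and the points of a horizon are interior points for it. Where $s\ne0$, let $\phi_{\nu\nu}=\nabla s\cdot\nabla\phi/s$. Bochner's formula and (1.1) give
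$$
\tfrac12\Delta s^2\ge\phi_{\nu\nu}^2+\tfrac1n(V'-\phi_{\nu\nu})^2+\bigl(V''+(n-1)s^2+2V\bigr)s^2.\tag{4.3}
$$

Let us show that $s\le S_a(\phi)$ for every $a>0$. By (4.1), this is true for large $a$. Suppose that it fails for some $a$. Since $s\to0$ at infinity, there is then a value $a>0$ for which $Z=s^2-S_a(\phi)^2$ is nonpositive and vanishes somewhere.

Near a zero of $Z$, $s$ is positive and $\phi_{\nu\nu}=S_aS_a'+O(|\nabla Z|)$. By (4.2) and (4.3), $\Delta Z\ge-C(|Z|+|\nabla Z|)$ there. The strong maximum principle gives $Z\equiv0$ on $\Sigma$. Then $s\ge\sqrt n\,a$ everywhere, which contradicts $s\to0$.

Letting $a\to0$ in (4.1), we obtain
$$
|\nabla\phi|^2\le\mu_1\phi^2+C|\phi|^3\quad\text{where }|\phi|\le1.\tag{4.4}
$$

### 4.3 Conclusion

Suppose that $\phi\not\equiv0$. By (4.4) and Gronwall's lemma, $\phi$ does not vanish. Say it is positive. Far enough in the end,
$$
\Delta(-\ln\phi)=\frac{|\nabla\phi|^2}{\phi^2}-\frac{V'(\phi)}\phi\le C\phi\quad\text{and}\quad\Delta\phi\ge\tfrac12\mu_1\phi.
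$$
Hence, for a large constant $\Lambda$, the function $T=-\ln\phi-\Lambda\phi$ is positive and superharmonic on some region $\{|x|\ge R_0\}$, and it tends to $+\infty$.

On functions independent of $t$, $\Delta=N^{-1}\mathrm{div}_h(N\nabla\,\cdot)$, which is uniformly elliptic in divergence form on the end. Let $\zeta_R$ be harmonic in $\{R_0<|x|<R\}$, equal to $1$ on the inner sphere and to $0$ on the outer one. Its Dirichlet energy decreases with $R$. By Sobolev's inequality, $\zeta_R$ is therefore bounded in $L^{2n/(n-2)}$.

On the other hand, for each $\eta>0$, the maximum principle gives $1-\zeta_R\le\eta T$ for large $R$. Thus $\zeta_R\to1$ locally uniformly on the end, which has infinite volume. This contradiction proves Theorem 2. ∎
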